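# A short proof of boundary removability for Hardy operators with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen proved that a submanifold $\Sigma\subset\partial\Omega$ is removable for $-\Delta u-\mu\,\mathrm{dist}(x,\Sigma)^{-2}u+u^p=0$ when $p\ge(\alpha_++1)/(\alpha_+-1)$. We prove this by testing the equation with $w^2u$ for an explicit weight $w$. The proof is self-contained, includes the critical values of $p$ and $\mu$, and weakens the assumption on $\Omega$ from $C^3$ to $C^2$. The same argument gives their companion theorem on isolated singularities.

## 1. Results

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Let $\Sigma\subset\partial\Omega$ be a compact $C^2$ submanifold without boundary, of dimension $0\le k\le N-1$. Put
$$d=\operatorname{dist}(\cdot,\Sigma),\qquad \delta=\operatorname{dist}(\cdot,\partial\Omega),\qquad H=\frac{N-k}2 .$$
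For $\mu\le H^2$ put
$$s=\sqrt{H^2-\mu},\qquad \alpha_\pm=H\pm s,\qquad L=\Delta+\frac{\mu}{d^2},\qquad Q(v)=\int\Big(|\nabla v|^2-\frac{\mu}{d^2}v^2\Big).$$
Integrals are over $\Omega$ unless indicated otherwise. We assume throughout that
$$Q(v)\ge0\quad\text{for all } v\in \mathrm{Lip}_c(\Omega),\tag{1}$$
where $\mathrm{Lip}_c(\Omega)$ denotes the Lipschitz functions with compact support in $\Omega$. This is weaker than the standing assumption of [GN], which is $Q(v)\ge\lambda\int v^2$ with $\lambda>0$. We consider functions satisfying
$$0\le u\in C^2(\Omega),\qquad -Lu+u^p\le0\quad\text{in }\Omega.\tag{2}$$

**Theorem A.** *Let $\alpha_+>1$ and $p\ge\frac{\alpha_++1}{\alpha_+-1}$. If $u$ satisfies (2) and $u(x)\to0$ as $x\to\xi$ for every $\xi\in\partial\Omega\setminus\Sigma$, then $u\equiv0$.*

At points of $\Sigma$, boundary values are measured against the weight
$$W=\begin{cases}(\delta+d^2)\,d^{-\alpha_+},& s>0,\\ (\delta+d^2)\,d^{-H}(1+|\log d|),& s=0.\end{cases}$$

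**Theorem B.** *Let $z\in\Sigma$ and $p\ge\frac{N-\alpha_-+1}{N-\alpha_--1}$. If $u$ satisfies (2) and $u(x)/W(x)\to0$ as $x\to\xi$ for every $\xi\in\partial\Omega\setminus\{z\}$, then $u\equiv0$.*

### Previous work

Theorem A contains the first main theorem of Gkikas and Nguyen [GN, Theorem 1.4]. They assume that $\Omega$ is $C^3$, and that either $k<N-2$, or $k=N-2$ and $\mu<1$. Both alternatives give $\alpha_+>1$. Their boundary condition is $u/\tilde W\to0$ on $\partial\Omega\setminus\Sigma$, where $\tilde W$ is comparable to $W$. Since $W$ is bounded away from $\Sigma$, this implies our condition.

Theorem B likewise contains [GN, Theorem 1.5]. The existence and capacity theorems of [GN] are separate results and are not treated here.

The proof in [GN] is the only earlier one I know in this generality. It has three stages:

1. Construct nonlinear barriers that blow up on the inner boundary of small boundary neighbourhoods. This stage needs $C^3$ regularity.
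2. Deduce refined Keller–Osserman estimates by rescaling and linear boundary estimates.
3. Use the Green kernel, Martin representation and boundary trace theory of [BGT] to attach a boundary measure to $u$. A contradiction follows by solving the equation with large multiples of that measure.

Earlier related results are due to Gmira and Véron [GV] for $\mu=0$ and to Chen and Véron [CV] for $k=0$. For $\Sigma=\partial\Omega$, see Bandle, Moroz and Reichel [BMR] and Marcus and Moroz [MM].

### What is new

Our proof of Theorem A uses none of these three stages. It needs no eigenfunction, elliptic regularity theory or existence theorem. Apart from standard facts on distance functions, it uses only integration by parts and the inequalities of Hölder and Young. A weighted energy estimate shows that $u/d\in L^2$ when $s>0$, and a plain cutoff then gives $u=0$. When $s=0$, the cutoff alone suffices.

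The statements also improve: they allow $C^2$ domains, subsolutions and $\lambda=0$. Section 2 is the complete proof of Theorem A. Section 3 is needed only for Theorem B.

The tools have classical sources. Weighted energy estimates are Agmon's method [A], and Nenciu and Nenciu [NN] combined them with Hardy inequalities to prove essential self-adjointness. Absorbing cutoff errors into a power nonlinearity goes back to Baras and Pierre [BP] and Brezis [B]. Lemma 1 is a weak form of a Hardy inequality of Fall and Mahmoudi [FM], and we reprove it with a trial function of their type. The main new step is Lemma 3.

## 2. Proof of Theorem A

We recall the standard geometry (see [F] and [GT, §14.6]). There are $r_0\in(0,1)$ and $K>0$ such that on $T=\Omega\cap\{d<r_0\}$ the functions $\delta$ and $d$ are $C^2$, have unit gradients, and satisfy
$$|\Delta\delta|\le K,\qquad \Big|\Delta d-\frac{2H-1}{d}\Big|\le K,\qquad \Big|\nabla\delta\cdot\nabla d-\frac\delta d\Big|\le Kd.\tag{3}$$

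Indeed, $d\nabla d=x-\pi(x)$, where $\pi$ is the nearest-point projection onto $\Sigma$. Taking the divergence and using $\operatorname{tr}D\pi=k+O(d)$ gives the second bound. The signed distance to $\partial\Omega$ is $C^2$ near $\partial\Omega$. This gives the first bound and, by Taylor's formula,
$$|\delta(x)-\nabla\delta(x)\cdot(x-y)|\le K|x-y|^2\qquad(x\in T,\ y\in\Sigma).\tag{4}$$
The third bound is (4) with $y=\pi(x)$. We also use the tube volume bound $|\{d<\varepsilon\}|\le C\varepsilon^{2H}$ for small $\varepsilon$.

**Lemma 1 (Hardy inequality).** *There is $C_0>0$ such that*
$$Q(v)\ge\int\Big(\frac{s^2}{d^2}-\frac{C_0}{d}\Big)v^2\qquad\text{for all }v\in\mathrm{Lip}_c(\Omega).$$

*Proof.* Let $f=f(d)>0$ be $C^2$ with $d|f'|\le Af$. Let $M\ge(1+2A)K$ and $\psi=\delta e^{-M\delta}f(d)$. Differentiating and using (3), we find on $T$
$$\begin{aligned}-\frac{\Delta\psi}{\psi}&=\frac{2M-\Delta\delta}{\delta}+M\Delta\delta-M^2-\frac{f''+f'\Delta d}{f}-2\Big(\frac1\delta-M\Big)\frac{f'}{f}\nabla\delta\cdot\nabla d\\ &\ge\frac M\delta-\frac{f''+(2H+1)f'/d}{f}-\frac{C_*}{d},\end{aligned}\tag{5}$$
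where $C_*=MK+M^2+AK+2AM$. The choice $f=d^{-H}$ gives
$$-\Delta\psi/\psi\ge P:=H^2/d^2-C_*/d .$$

Take $\chi\in C_c^\infty(\{d<r_0\})$ with $0\le\chi\le1$ and $\chi=1$ near $\Sigma$, and put $\varphi=\chi v$. Integration by parts gives $\int(|\nabla\varphi|^2+\varphi^2\Delta\psi/\psi)=\int\psi^2|\nabla(\varphi/\psi)|^2\ge0$. Hence
$$\int P\chi^2v^2\le\int|\nabla(\chi v)|^2=\int\chi^2|\nabla v|^2-\int v^2\chi\Delta\chi .$$
Since $(1-\chi^2)P$ is bounded, we get $\int|\nabla v|^2\ge\int(P-C)v^2$. The lemma follows because $d$ is bounded and $s^2=H^2-\mu$. ∎

**Lemma 2 (energy inequality).** *Let $u$ be as in Theorem A. Then $u$ is bounded on each set $\Omega\cap\{d>\varepsilon\}$. For $V=0$ and for $V=s^2/d^2-C_0/d$, every Lipschitz function $w$ vanishing near $\Sigma$ satisfies*
$$\int(u^{p+1}+Vu^2)\,w^2\le\int u^2|\nabla w|^2.\tag{6}$$

*Proof.* The function $u$ extends continuously by zero to $\overline\Omega\setminus\Sigma$, which gives the first claim.

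For $\kappa>0$ put $U=(u-\kappa)_+$. Then $wU\in\mathrm{Lip}_c(\Omega)$, and on $\{U>0\}$ we have $-LU+U^p\le b:=\kappa\mu/d^2$. Multiply by $w^2U$ and integrate by parts, using
$$\nabla U\cdot\nabla(w^2U)=|\nabla(wU)|^2-U^2|\nabla w|^2 .$$
By (1) or Lemma 1, $Q(wU)\ge\int Vw^2U^2$. Therefore
$$\int(U^{p+1}+VU^2)\,w^2\le\int U^2|\nabla w|^2+\int b\,Uw^2.\tag{7}$$
Let $\kappa\to0$. Bounded convergence applies, because $u$ and $1/d$ are bounded on the support of $w$. ∎

From now on put
$$m=\frac{p+1}{p-1},\qquad\theta=\frac2{p+1}=1-\frac1m .$$
The last lemma involves no differential equation and no smoothness of the boundary.

**Lemma 3 (vanishing).** *Let $F\subset\partial\Omega$ be compact and nonempty, and put $r=\operatorname{dist}(\cdot,F)$. Let $p>1$, $t\ge0$ and $C_0>0$, and suppose that*
$$|\Omega\cap\{r<\varepsilon\}|\le C\varepsilon^{2(m-t)}\quad\text{for small }\varepsilon>0.\tag{8}$$
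*Let $u\ge0$ belong to $L^{p+1}(\Omega\cap\{r>\varepsilon\})$ for every $\varepsilon>0$. Suppose that (6) holds for every Lipschitz $w$ vanishing near $F$, both with $V=0$ and with $V=t^2/r^2-C_0/r$. Then $u=0$ almost everywhere.*

*Proof.* Fix $\tau>0$ and define
$$g=\Big(\frac r{r+\tau}\Big)^t,\qquad \eta_\varepsilon=\min\{1,(r/\varepsilon-1)_+\},\qquad w=g\,\eta_\varepsilon^m .$$
With $S_\varepsilon=\Omega\cap\{\varepsilon<r<2\varepsilon\}$, put
$$I_\varepsilon=\int w^2u^{p+1},\qquad J_\varepsilon=\int_{S_\varepsilon}w^2u^{p+1},\qquad\text{so that } J_\varepsilon\le I_\varepsilon<\infty .$$

*The cutoff error.* We have $|\nabla g|\le\frac{t\tau}{r(r+\tau)}g$ and $|\nabla\eta_\varepsilon|\le\varepsilon^{-1}\mathbf 1_{S_\varepsilon}$ almost everywhere. Hence
$$|\nabla w|^2\le\frac{t^2\tau^2}{r^2(r+\tau)^2}w^2+(2mt+m^2)\,\varepsilon^{-2}g^2\eta_\varepsilon^{2m-2}\mathbf 1_{S_\varepsilon}.$$
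On $S_\varepsilon$ we have $g\le(2\varepsilon/\tau)^t$. So Hölder's inequality and (8) give
$$\int_{S_\varepsilon}\varepsilon^{-2}g^2\eta_\varepsilon^{2m-2}u^2\le J_\varepsilon^\theta\Big(\varepsilon^{-2m}\int_{S_\varepsilon}g^2\Big)^{1/m}\le C_\tau J_\varepsilon^\theta .$$
Thus, with $C_\tau$ independent of $\varepsilon$,
$$\int u^2|\nabla w|^2\le\int\frac{t^2\tau^2}{r^2(r+\tau)^2}u^2w^2+C_\tau J_\varepsilon^\theta.\tag{9}$$

We shall use the following observation.

> $(*)$ If $I_\varepsilon\le C_\tau(1+J_\varepsilon^\theta)$ for all small $\varepsilon$, then $J_\varepsilon\to0$ as $\varepsilon\to0$.

Indeed, $J_\varepsilon\le I_\varepsilon<\infty$ and $\theta<1$, so $I_\varepsilon$ stays bounded. By monotone convergence $g^2u^{p+1}\in L^1(\Omega)$, and its integral over $S_\varepsilon$ tends to zero.

*Case $t=0$.* Here $g=1$. Inequality (6) with $V=0$, together with (9), gives $I_\varepsilon\le CJ_\varepsilon^\theta$. By $(*)$ we get $I_\varepsilon\to0$, so $u=0$.

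*Case $t>0$.* Let $\tau\le\tau_0:=t^2/(4C_0)$. Then
$$\frac{t^2}{r^2}-\frac{C_0}r-\frac{t^2\tau^2}{r^2(r+\tau)^2}\ \ge\ \frac{t^2}{r(r+\tau)}-\frac{C_0}r\ \ge\ \frac{t^2}{2r(r+\tau)}-\frac{C_0}{\tau_0}.$$
For the second inequality, consider $r\le\tau_0$ and $r>\tau_0$ separately. By Young's inequality, $(C_0/\tau_0)u^2\le\frac12u^{p+1}+C_1$, where $C_1$ is independent of $\tau$ and $\varepsilon$. Hence (6) with $V=t^2/r^2-C_0/r$, together with (9), gives
$$I_\varepsilon+t^2\int\frac{u^2w^2}{r(r+\tau)}\le2C_1|\Omega|+2C_\tau J_\varepsilon^\theta .$$
By $(*)$, the last term tends to zero as $\varepsilon\to0$. Let first $\varepsilon\to0$ and then $\tau\to0$. Monotone convergence yields
$$t^2\int\frac{u^2}{r^2}\le2C_1|\Omega|<\infty .$$
Finally, apply (6) with $V=0$ and the weight $\eta_\varepsilon$:
$$\int\eta_\varepsilon^2u^{p+1}\le\varepsilon^{-2}\int_{S_\varepsilon}u^2\le4\int_{S_\varepsilon}\frac{u^2}{r^2}\longrightarrow0 .$$
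Thus $u=0$. ∎

**Proof of Theorem A.** The condition on $p$ says exactly that $m\le\alpha_+$, that is, $2(m-s)\le2H$. So the tube volume bound gives (8) with $F=\Sigma$ and $t=s$. Lemma 2 supplies the other hypotheses of Lemma 3. ∎

**Remark.** Lemma 2 uses the differential inequality only where $u>0$, so the proof also gives uniqueness without a sign condition. Let $p$ be as in Theorem A. Suppose that $u_1,u_2\in C^2(\Omega)$ solve $-Lu+|u|^{p-1}u=0$ and that $u_1-u_2\to0$ on $\partial\Omega\setminus\Sigma$. Then $u=(u_1-u_2)/2$ satisfies $-Lu+u^p\le0$ on $\{u>0\}$, so $u_+=0$. By symmetry, $u_1=u_2$.

## 3. Proof of Theorem B

We apply Lemma 3 with
$$F=\{z\},\qquad r=|x-z|,\qquad t=\frac N2-\alpha_-=\frac k2+s\ge0 .$$
Write $a=\alpha_-$, and note that $N-a\ge N/2>1$. The condition on $p$ says that $m\le N-a$, that is, $2(m-t)\le N$. So (8) holds. It remains to prove the analogues of Lemmas 1 and 2.

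**Lemma 4.** *There is $C_0>0$ such that $Q(v)\ge\int(t^2/r^2-C_0/r)\,v^2$ for all $v\in\mathrm{Lip}_c(\Omega)$.*

*Proof.* For $x\in T$, the vector $\nabla d(x)$ is normal to the compact $C^2$ manifold $\Sigma$ at $\pi(x)$, and $|\pi(x)-z|\le2r$. So, after enlarging $K$,
$$|\nabla d\cdot(x-z)-d|=|\nabla d\cdot(\pi(x)-z)|\le Kr^2.\tag{10}$$

Let $B>0$ and use (5) with $f=d^{-a}e^{-Bd}$ on $T\cap\{d<1/B\}$. There we may take $A=|a|+1$, so $C_*$ does not depend on $B$. Since $a(2H-a)=\mu$, we obtain
$$-\frac{\Delta\psi}\psi\ge\frac M\delta+\frac\mu{d^2}+\frac{(2s+1)B-C_*}{d}-B^2 .$$
By (4) and (10),
$$\begin{aligned}(x-z)\cdot\frac{\nabla\psi}\psi&=\Big(\frac1\delta-M\Big)\nabla\delta\cdot(x-z)-\Big(\frac ad+B\Big)\nabla d\cdot(x-z)\\&\ge1-a-\frac{Kr^2}\delta-\frac{|a|Kr^2}d-(M+B)r .\end{aligned}$$
Put $\Psi=\psi r^{-t}$. Since $t(N-2-t)+2t(1-a)=t^2$, we have
$$\begin{aligned}-\frac{\Delta\Psi}\Psi&=-\frac{\Delta\psi}\psi+\frac{t(N-2-t)}{r^2}+\frac{2t}{r^2}(x-z)\cdot\frac{\nabla\psi}\psi\\&\ge\frac\mu{d^2}+\frac{t^2}{r^2}+\frac{M-2tK}\delta+\frac{B-C_*-2t|a|K}{d}-B^2-\frac{2t(M+B)}r .\end{aligned}$$
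Choose first $M\ge\max\{2t,1+2A\}K$ and then $B\ge C_*+2t|a|K$. Near $\Sigma$ this gives
$$-\Delta\Psi/\Psi\ge P:=\mu/d^2+t^2/r^2-C/r .$$
The cutoff argument in Lemma 1, applied with this $P$ and $\Psi$ on the smaller tube, completes the proof. ∎

To use the boundary condition on $\Sigma\setminus\{z\}$, we truncate $u$ at a multiple of the following function instead of at a constant.

**Lemma 5.** *There is $h\in C^2(\Omega)$ with $h\ge cW$ and $Lh\le C$ in $\Omega$, for some $c,C>0$.*

*Proof.* Work in the part of $T$ where $\ell=\log(1/d)\ge1$. Let $f=d^{-H}G(\ell)$, where
$$G(\ell)=\begin{cases}e^{s\ell}+e^{(s-\sigma)\ell},\quad\sigma=\min\{s,\tfrac12\},& s>0,\\ \ell+\sqrt\ell,& s=0.\end{cases}$$
Then $d|f'|+d^2|f''|\le Af$ for some $A$. By (3), $|L(d^2f)|\le A'f$ for some $A'$. Also
$$-\frac{f''+(2H+1)f'/d}{f}-\frac\mu{d^2}=\frac{s^2G-G''}{d^2G}\ge c\,d^{-3/2},$$
because $(s^2G-G'')/G$ is at least $\sigma^2d^\sigma/2$ if $s>0$, and at least $\ell^{-5/2}/8$ if $s=0$.

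Fix $M\ge\max\{2A',(1+2A)K\}$ and let $\psi=\delta e^{-M\delta}f$. For small $d$, the term $c\,d^{-3/2}$ dominates $C_*/d$ in (5). Since $\delta\le d$, there is $r_1>0$ such that
$$-L\psi\ge M\psi/\delta\ge Mf/2\ge A'f\quad\text{on }\Omega\cap\{d<r_1\}.$$
On this set, $h_0=\psi+d^2f$ satisfies $Lh_0\le0$ and $h_0\ge cW$.

Take $h=\chi h_0+1-\chi$, with $\chi$ as in Lemma 1 but supported in $\{d<r_1\}$. Away from $\Sigma$, the functions $W$, $h_0$, $\nabla h_0$ and $\Delta h_0$ are bounded. So $h$ has both required properties. ∎

**Proof of Theorem B.** For $\kappa>0$ let $U=(u-\kappa h)_+$. Since $u/h\to0$ at every point of $\partial\Omega\setminus\{z\}$, the function $U$ vanishes near each such point. Hence $U$ is bounded away from $z$, and $wU\in\mathrm{Lip}_c(\Omega)$ for every Lipschitz $w$ vanishing near $z$.

On $\{U>0\}$ we have $-LU+U^p\le\kappa Lh\le C\kappa$. By (1) and Lemma 4, inequality (7) therefore holds with $b=C\kappa$, both for $V=0$ and for $V=t^2/r^2-C_0/r$. Using $U\le1+U^{p+1}$, we get
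$$\int\big((1-C\kappa)U^{p+1}+VU^2\big)w^2\le\int U^2|\nabla w|^2+C\kappa\int w^2.\tag{11}$$

First take $V=0$, $w=\eta_\varepsilon^m$ and $C\kappa\le\frac12$. By Hölder's inequality, $X=\int w^2U^{p+1}$ satisfies $\frac12X\le C_\varepsilon X^\theta+|\Omega|$. So $X$ is bounded independently of $\kappa$. Since $U\uparrow u$ as $\kappa\downarrow0$, it follows that $u\in L^{p+1}(\Omega\cap\{r>2\varepsilon\})$ for every $\varepsilon>0$.

Now let $\kappa\to0$ in (11), for an arbitrary admissible $w$ and either choice of $V$. Dominated convergence gives (6). All hypotheses of Lemma 3 hold, so $u\equiv0$. ∎
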